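\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\mic}{\mathrm{mic}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}

\title{Multiplicities and monodromy in micro-packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how large the multiplicities in the micro-packets of Adams, Barbasch and Vogan can be. For every real reductive group they are bounded by the multiplicity of a conormal bundle in the zero fibre of the moment map, and compact real forms attain this bound. We then exhibit micro-packets of $\GL_n(\C)$ whose members are classified by irreducible local systems, and in which the monodromy of every Schubert problem on a Grassmannian occurs. It follows that the largest multiplicity in the characteristic cycle of a Schubert variety for $\GL_n$ is $\exp(\Theta(n^2))$, that every positive integer is such a multiplicity, and that microlocal monodromy can be infinite. The Kashiwara--Saito singularity is the zero-dimensional member of a series governed by Calabi--Yau varieties.
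\end{abstract}

\tableofcontents

\section{Introduction}

Adams, Barbasch and Vogan attached to each L-parameter of a real reductive group $G$ a \emph{micro-packet} of irreducible representations, together with a stable distribution \cite{ABV}. Arthur packets are special micro-packets, and a good deal is now known about them. They consist of unitary representations \cite{AIMV}, and Ciubotaru and Okada have shown how to construct Arthur multiplicities from intersection cohomology by linear algebra \cite{CO}.

Much less is known about the other micro-packets. Arancibia Robert, Barchini and Mezo computed them in type $\mathrm{G}_2$, and pointed out that no general method is available \cite{ABM}. Even for $\GL_n(\C)$ the problem amounts to finding the characteristic cycles of the intersection complexes of all Schubert varieties in type $\mathrm{A}$. Kazhdan and Lusztig conjectured that these cycles are irreducible \cite{KL80}. Kashiwara and Saito found a counterexample for $n=8$, with one extra component \cite{KS97}. Their singularity has since been located in other settings \cite{Wil,BST,CFK}, and its extra component carries a local system of rank one with quadratic monodromy \cite{CFK}. One might hope from these examples that micro-packets are always mild corrections of L-packets. Our goal is to measure how far this is from the truth, by proving an upper bound for all real groups and showing that it has the right order of magnitude.

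We first fix some notation. Let $\lambda$ be an infinitesimal character, let $H$ be the identity component of the centralizer of $\exp(2\pi i\lambda)$ in the dual group ${^\vee}G$, and let $X$ be the flag variety of $H$. For regular $\lambda$, the L-parameters correspond to orbits $S\subset X$ of symmetric subgroups $K\subset H$, each defined by an involution $\theta$. An irreducible representation $\pi$ corresponds to an orbit $S_\pi$ with an irreducible equivariant local system, necessarily of rank one, and so to an irreducible perverse sheaf $P(\pi)$ \cite[Chapters 6, 7 and 10]{ABV}. To include all strong real forms one replaces $K$ by a central cover, which changes nothing below. The \emph{microlocal multiplicities} are the coefficients of the characteristic cycle
$$CC(P(\pi))=\sum_S\chi^{\mic}_S(\pi)\ \overline{T^*_SX}.$$
The micro-packet and the stable distribution of $S$ are
$$\Pi^{\mic}_S=\{\pi:\chi^{\mic}_S(\pi)\neq0\},\qquad
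\eta^{\mic}_S=\sum_\pi e(\pi)(-1)^{\dim S_\pi-\dim S}\chi^{\mic}_S(\pi)\,\pi,$$
where $e(\pi)$ is the Kottwitz sign. For singular $\lambda$ one works on a partial flag variety. Pulling back to $X$ preserves multiplicities \cite[Proposition 20.1]{ABV}, so we work on $X$ throughout.

The integer $\chi^{\mic}_S(\pi)$ is the rank of a local system $\cQ_S(\pi)$. It is formed by the Morse groups of $P(\pi)$ and lives on a dense Zariski open subset of a conormal space of $S$ \cite[Chapter 24]{ABV}. We call it the \emph{microlocal local system}, and we identify two local systems which agree on a dense Zariski open subset.

In Section \ref{sec:moment} we attach to $S$ a positive integer $\ell(S)$, the multiplicity of $\overline{T^*_SX}$ in the scheme-theoretic zero fibre of the moment map of $K$. We prove that for every real reductive group
$$\chi^{\mic}_S(\pi)\ \le\ \ell(S)\ \le\ C^{\dim G},$$
with $C$ an absolute constant. The first inequality is an equality for representations of compact real forms. In the presence of such a representation, a micro-packet is therefore multiplicity free if and only if $K$ has a dense orbit on $T^*_SX$ (Theorem \ref{theo:compact}). This also adds one member to nine of the ten packets tabulated in \cite{ABM}.

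The main work is in the opposite direction. In Section \ref{sec:fourier} we single out, for $n=p+q$, one micro-packet $\Pi_{p,q}$ of $\GL_n(\C)$. We show that $\pi\mapsto\cQ_S(\pi)$ is an injection of $\Pi_{p,q}$ into the set of irreducible local systems. Our main result, Theorem \ref{theo:main}, says that its image contains every constituent of the cohomology of a large class of families of projective varieties, including all Schubert problems on Grassmannians. In Sections \ref{sec:members} and \ref{sec:growth} we draw the following conclusions.
\begin{itemize}
\item Every positive integer is a microlocal multiplicity for some $\GL_n(\C)$.
\item For every $d\ge1$, the variable cohomology of a family of Calabi--Yau $d$-folds is a microlocal local system for $\GL_{4d+8}(\C)$. Its monodromy is infinite. For $\GL_{12}(\C)$ one gets a family of elliptic curves, and a coefficient $-2$ in $\eta^{\mic}_S$.
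\item Almost all micro-packets of $\GL_n(\C)$ with infinitesimal character $\rho$ have exponentially many members and an exponentially large multiplicity.
\item For $\GL_n(\C)$ and for the split classical groups of rank $n$, the largest microlocal multiplicity is $\exp(\Theta(n^2))$.
\end{itemize}
The last number is far larger than the number $n!$ of representations in a block of $\GL_n(\C)$. We do not obtain a rule for computing all micro-packets. Our results show that any such rule must already contain Schubert calculus, together with the decomposition of its monodromy representations.

Two ingredients are borrowed. Section \ref{sec:moment} rests on Ginzburg's limit formula \cite{Gin86}. The relation between principal series of split groups and the zero fibre of the moment map is probably familiar to specialists (compare \cite{Gin89}), and $\ell(S)$ is an analogue of the multiplicities studied by Hausel and Hitchin \cite{HH}. In Section \ref{sec:fourier} we take the Fourier transform of a vector bundle collapsing onto a cone. When the base is a product of Grassmannians this is Nakajima's construction for bipartite quivers \cite{Nak}. Chen, Vilonen and Xue used the same device to find infinite monodromy in Springer theory for symmetric pairs \cite{CVX}. The new point is that for \emph{complete} bipartite quivers the whole construction takes place in one transversal slice to a Schubert cell (Proposition \ref{prop:schubert}).

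\section{Characteristic cycles and the moment map}
\label{sec:moment}

In this section $G$ is an arbitrary connected real reductive group. We define $\ell(S)$, prove the upper bound, and then examine compact real forms.

\subsection{The multiplicity of a conormal bundle}

Each $\kappa\in\mathfrak{k}=\mathrm{Lie}(K)$ defines a vector field $v_\kappa$ on $X$. The moment map $\mu_K:T^*X\to\mathfrak{k}^*$ is given by $\mu_K(\zeta)(\kappa)=\langle v_\kappa,\zeta\rangle$. The irreducible components of the scheme $\mu_K^{-1}(0)$ are the closures $\overline{T^*_SX}$. Let $\mathcal{O}_S$ be the local ring of this scheme at the generic point of $\overline{T^*_SX}$. It is an Artinian ring, and we set
$$\ell(S)=\mathrm{length}\,\mathcal{O}_S,\qquad c(S)=\dim X-\max_{\zeta\in T^*_SX}\dim K\zeta .$$
Thus $c(S)$ is the codimension of a generic $K$-orbit in $T^*_SX$.

\begin{lem}\label{lem:length}
\begin{enumerate}
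\item[(a)] $\ell(S)=1$ if and only if $K$ has a dense orbit on $T^*_SX$.
\item[(b)] If $\dim K=\dim X$, then $\ell(S)\ge2^{c(S)}$.
\item[(c)] There is an absolute constant $C$ such that $\ell(S)\le C^{\dim H}$.
\end{enumerate}
\end{lem}
\begin{proof}
The rank of $d\mu_K$ at $\zeta$ is $\dim K\zeta$, and $T^*_SX$ has codimension $\dim X$ in $T^*X$. Hence $\mathcal{O}_S$ has embedding dimension $c=c(S)$. This proves (a).

If $\dim K=\dim X$ then $\mathcal{O}_S$ is a complete intersection. It is therefore the quotient of a regular local ring of dimension $c$ by $c$ elements in the square of the maximal ideal. Such a quotient has length at least $2^c$ \cite[Section 12.4]{Ful}, which is (b).

For (c) we use a form of B\'ezout's theorem. If a subscheme of $\C^M$ is defined by equations of degree at most three, then its length along any irreducible component is at most $3^M$. Indeed, if the component has codimension $r$, it remains a component of the scheme defined by $r$ general linear combinations of the equations. Passing to this larger scheme does not decrease the length, and the new length is at most $3^r$ \cite[Section 12.3]{Ful}.

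For each simple factor $\mathfrak{h}_i$ of $\mathrm{Lie}(H)$ choose a matrix group $H_i\subset\GL_{d_i}$ as follows. If $\mathfrak{h}_i$ is classical, take the general linear, orthogonal or symplectic group in its standard representation. Otherwise take $\mathrm{Aut}(\mathfrak{h}_i)\subset\GL(\mathfrak{h}_i)$. In all cases $d_i^2\le248\dim\mathfrak{h}_i$, and the scheme of pairs $(h,h^{-1})$ with $h\in H_i$ is defined by quadratic equations. Let $\mathfrak{n}$ be the nilradical of a Borel subalgebra $\mathfrak{b}$. The map
$$\Big(\prod_i H_i\Big)^{\circ}\times\mathfrak{n}\longrightarrow T^*X,\qquad(h,\nu)\longmapsto(h\cdot\mathfrak{b},\,h\nu h^{-1})$$
is smooth and surjective, so pulling back preserves lengths at generic points. The equations of $\mu_K^{-1}(0)$ are linear in $h\nu h^{-1}$, and so cubic in $(h,h^{-1},\nu)$. There are at most $3\sum d_i^2\le744\dim H$ variables, and (c) follows.
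\end{proof}

\subsection{An upper bound for all real groups}

We use the following theorem of Ginzburg \cite[Theorem 3.2]{Gin86}. Let $f$ be a regular function on a smooth variety $U$, let $j$ be the inclusion of $\{f\ne0\}$, and let $P$ be a perverse sheaf on this open set. Then
\begin{equation}\label{eq:limit}
CC(j_!P)=CC(j_*P)=\lim_{s\to0}\big(CC(P)+s\,d\log f\big).
\end{equation}
The limit is the cycle of the scheme-theoretic fibre at $s=0$ of the closure of the family in $T^*U\times\C$.

Let $M(\pi)$ be the extension by zero of the local system of $\pi$ on $S_\pi$, shifted by $\dim S_\pi$. We call $K$ \emph{split} if $\theta$ acts by $-1$ on some Cartan subalgebra. In that case $\dim K=\dim X$.

\begin{theo}\label{theo:upper}
For every orbit $S$ and every $\pi$,
$$\chi^{\mic}_S(\pi)\ \le\ \chi^{\mic}_S(M(\pi))\ \le\ \ell(S).$$
The second inequality is an equality if $K$ is split and $S_\pi$ is open.
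\end{theo}
\begin{proof}
Write $S'=S_\pi$. There is an equivariant line bundle $\mathcal{L}$ on $X$ with a $K$-invariant section $\sigma$ over $\overline{S'}$ which vanishes exactly on $\overline{S'}\setminus S'$ \cite[Section 3.5]{BB}. We recall the construction. The map $y\mapsto(y,\theta y)$ sends $S'$ into one $H$-orbit in $X\times X$, and $S'$ is closed in the preimage of that orbit. An extremal Pl\"ucker coordinate for a regular dominant weight gives an invariant section on the closure of the $H$-orbit which vanishes exactly on its boundary. Its pull-back is $\sigma$.

In particular the inclusion of $S'$ is affine. So $M(\pi)$ is perverse and has $P(\pi)$ as a quotient. This gives the first inequality.

Let $U\subset X$ be an affine open set on which $\mathcal{L}$ has a nowhere vanishing section $\tau$. Extend $\sigma/\tau$ from $\overline{S'}\cap U$ to a regular function $f$ on $U$. Since $\sigma$ is invariant, we have on $S'\cap U$
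$$v_\kappa(f)/f=a_\kappa,\qquad\text{where }a_\kappa=-(\kappa\cdot\tau)/\tau .$$
The point is that $a_\kappa$ is regular on all of $U$. Consider the closed subscheme
$$\mathcal{Y}=\{(\zeta,s)\in T^*U\times\C:\ \langle v_\kappa,\zeta\rangle=s\,a_\kappa\text{ for all }\kappa\in\mathfrak{k}\}.$$
Its fibre at $s=0$ is $\mu_K^{-1}(0)\cap T^*U$. The fields $v_\kappa$ are tangent to $S'$, so $\mathcal{Y}$ contains the reduced closure $\mathcal{Z}$ of the family $T^*_{S'}U+s\,d\log f$, $s\neq0$. The fibre of $\mathcal{Z}$ at $s=0$ is thus a closed subscheme of $\mu_K^{-1}(0)$. The local system of $\pi$ has rank one, so by \eqref{eq:limit} the cycle of this fibre is $CC(M(\pi))$. The second inequality follows.

Suppose now that $K$ is split and $S'$ is open. The line bundle $\mathcal{L}$ constructed above is then ample, so its weight $\chi$ is regular. Let $y\notin S'$, and choose a $\theta$-stable Cartan subalgebra of the Borel subalgebra $y$. On it $\theta$ acts as $-w$ for an involution $w\ne1$ in the Weyl group. As $w\chi\neq\chi$, the weight $\chi$ is non-zero on some $\theta$-fixed element $\kappa$ of this Cartan subalgebra. Then $v_\kappa(y)=0$ and $a_\kappa(y)\ne0$. So the part of $\mathcal{Y}$ with $s\ne0$ lies over $S'$. There the $v_\kappa$ span the tangent spaces, and $\mathcal{Y}$ is the reduced graph of $s\,d\log f$.

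It follows that $\mathcal{Y}$ has dimension $\dim X+1$. Being defined by $\dim X$ equations, it is a complete intersection. It has therefore no embedded component and no component in the fibre $s=0$. Hence $\mathcal{Y}=\mathcal{Z}$, and equality holds.
\end{proof}

\begin{cor}\label{cor:dense}
Let $\lambda$ be regular, and suppose that $K$ has a dense orbit on $T^*_SX$. Then every member of $\Pi^{\mic}_S$ has multiplicity one. If $G$ is a complex group, then $\Pi^{\mic}_S$ has only one member.
\end{cor}
\begin{proof}
We have $\ell(S)=1$ by Lemma \ref{lem:length}, which gives the first assertion. For a complex group the orbits correspond to Schubert cells, and the extension by zero from the open cell has every irreducible object as a constituent. Theorem \ref{theo:upper} then gives $\sum_\pi\chi^{\mic}_S(\pi)\le\ell(S)=1$.
\end{proof}

\subsection{Compact real forms}

Suppose that $G$ has a compact inner form, and let $\pi_c$ be an irreducible representation of a compact strong real form. Its L-parameter is discrete. Thus its infinitesimal character is regular, the corresponding group $K$ is split, and $S_{\pi_c}$ is open.

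\begin{theo}\label{theo:compact}
For every orbit $S$ of this group $K$, the representation $\pi_c$ belongs to $\Pi^{\mic}_S$, and
$$\chi^{\mic}_S(\pi_c)\ =\ \max_\pi\chi^{\mic}_S(\pi)\ =\ \ell(S)\ \ge\ 2^{c(S)}.$$
In particular, $\Pi^{\mic}_S$ is multiplicity free if and only if $K$ has a dense orbit on $T^*_SX$.
\end{theo}
\begin{proof}
The representation $\pi_c$ is standard and occurs in no other standard representation. The multiplicities of an irreducible representation in standard representations are, up to sign, the coefficients of its perverse sheaf in the basis of extensions by zero \cite[Corollary 15.13]{ABV}. Hence $P(\pi_c)=M(\pi_c)$. Now apply Theorem \ref{theo:upper} and Lemma \ref{lem:length}.
\end{proof}

Let us make this explicit in type $\mathrm{G}_2$, using the orbits $S_0,\dots,S_9$ of \cite{ABM}. The representation $\pi_c$ is called $\pi(\xi_{12})$ there, and it is listed only in the micro-packet of $S_9$. By Theorem \ref{theo:compact} it belongs to the other nine as well.

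The multiplicities can be read off from the Weyl group action on conormal bundles computed in \cite{ABM}. The sheaf $P(\pi_c)$ forms a block by itself, so each simple reflection acts on it by a sign. The sign is $+1$, since $CC(P(\pi_c))$ involves orbits that are horizontal for that reflection. Writing $\ell_i=\ell(S_i)$, the invariance of $CC(P(\pi_c))$ reads
\begin{gather*}
2\ell_1=3\ell_3,\quad 2\ell_4=\ell_0+\ell_2+2\ell_5,\quad 2\ell_6=\ell_3+\ell_5+\ell_7,\quad 2\ell_8=\ell_5+\ell_7,\quad \ell_9=\ell_7,\\
2\ell_2=\ell_4,\quad 2\ell_3=\ell_0+\ell_1,\quad 2\ell_5=\ell_4,\quad 2\ell_7=\ell_6,\quad \ell_9=\ell_8 .
\end{gather*}
Since $\ell_9=1$, we obtain the following table.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|c|c|}
\hline
$i$&0&1&2&3&4&5&6&7&8&9\\ \hline\hline
$\chi^{\mic}_{S_i}(\pi_c)$&1&3&1&2&2&1&2&1&1&1\\ \hline
\end{tabular}
\end{center}

\section{A micro-packet of $\GL_n(\C)$ and the Fourier transform}
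\label{sec:fourier}

We now take $G=\GL_n(\C)$ and the infinitesimal character $\rho$ of the trivial representation. Let $\Fl$ be the variety of complete flags in $\C^n$, and let $B\subset\GL_n$ be the upper triangular subgroup. Here $K=\GL_n$ acts diagonally on $X=\Fl\times\Fl$, and we may equivalently consider $B$-orbits on $\Fl$. These are the Schubert cells $S_w$, indexed by $w\in\mathfrak{S}_n$. All equivariant local systems are trivial, and we write $\pi_w$ for the representation attached to $\IC(\overline{S_w})$. From now on sheaves have coefficients in $\Q$.

\subsection{The orbit and its slice}

Fix $n=p+q$ and put $V=\langle e_1,\dots,e_p\rangle$ and $W=\langle e_{p+1},\dots,e_n\rangle$. Let $F^0$ be the flag defined by the ordered basis
$$e_p,\dots,e_1,\ e_n,\dots,e_{p+1}.$$
Its orbit $S$ is the cell of the longest element $w_{p,q}$ of $\mathfrak{S}_p\times\mathfrak{S}_q$. We write
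$$\Pi_{p,q}=\Pi^{\mic}_S,\qquad \cQ(\pi)=\cQ_S(\pi).$$

Embed $N=\Hom(V,W)$ in $\Fl$ by $x\mapsto(1+x)F^0$. The image is the opposite Schubert cell through $F^0$. The action map $B\times N\to\Fl$ is therefore smooth, and its image $\mathcal{U}$ is the union of the cells $S_w$ with $w\ge w_{p,q}$. For such $w$ the variety $Z_w=\overline{S_w}\cap N$ is irreducible, and $\IC(\overline{S_w})$ restricts on $N$ to a shift of
$$P_w=\IC(Z_w)$$
(see \cite[Appendix]{KL79}). The varieties $Z_w$ are pairwise distinct, since $BZ_w$ is dense in $\overline{S_w}$. They are cones, because the diagonal matrix which is $1$ on $V$ and $t$ on $W$ acts on $N$ by the scalar $t$. We identify the conormal space of $S$ at $F^0$ with $N^*=\Hom(W,V)$ using the trace.

\subsection{The microlocal local systems}

We need three properties of the Fourier--Sato transform $\mathcal{F}$, normalized by a shift so that it preserves perversity \cite[Sections 3.7, 4.3 and 10.3]{KS90}, \cite{Bry}.
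\begin{enumerate}
\item[(F1)] It is an equivalence between the categories of monodromic perverse sheaves on $N$ and on $N^*$. This holds over $\Q$ and over $\C$, compatibly with extension of scalars.
\item[(F2)] The stalk of $\mathcal{F}(P)$ at a generic $\xi\in N^*$ is the Morse group of $P$ at $(0,\xi)$.
\item[(F3)] Let $\Omega$ be an irreducible projective variety and $\cE\subset\Omega\times N$ a vector subbundle, with annihilator $\cE^\perp\subset\Omega\times N^*$. Let $\phi:\cE\to N$ and $\phi^\perp:\cE^\perp\to N^*$ be the projections. Then $\mathcal{F}(\phi_*\IC(\cE))\cong\phi^\perp_*\IC(\cE^\perp)$.
\end{enumerate}

\begin{prop}\label{prop:injective}
The local systems $\cQ(\pi)$, $\pi\in\Pi_{p,q}$, are defined over $\Q$, absolutely irreducible and pairwise non-isomorphic. The trivial local system corresponds to $\pi_{w_{p,q}}$.
\end{prop}
\begin{proof}
By (F2), $\cQ(\pi_w)$ is the generic local system of $\mathcal{F}(P_w)$. By (F1), the perverse sheaves $\mathcal{F}(P_w)$ are absolutely irreducible and pairwise non-isomorphic. An irreducible perverse sheaf with full support is the intermediate extension of its generic local system, and that local system is irreducible. Finally, $P_{w_{p,q}}$ is the skyscraper sheaf at the origin, whose transform is constant.
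\end{proof}

\subsection{Incidence varieties}

We now construct members of $\Pi_{p,q}$. Cut the bases of $V$ and $W$ into consecutive blocks, so that
$$V=V_1\oplus\dots\oplus V_a,\qquad W=W_1\oplus\dots\oplus W_b .$$
For each of these $a+b$ spaces, choose a Schubert variety in one of its Grassmannians, stable under upper triangular matrices. The whole Grassmannian is allowed. Let $\Omega$ be the product of these Schubert varieties. A point $\omega\in\Omega$ is a family of subspaces $V_i'\subset V_i$ and $W_j'\subset W_j$, and we put $V'=\bigoplus V'_i$ and $W'=\bigoplus W'_j$. For $\xi\in\Hom(W,V)$ define the projective variety
$$Y_\xi=\{\omega\in\Omega:\ \xi(W')\subset V'\}.$$
The intersection cohomology groups $\IH^k(Y_\xi)$ form local systems on a dense open subset of $N^*$.

\begin{theo}\label{theo:main}
For every choice of blocks and of $\Omega$, there are isomorphisms of local systems
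$$\IH^k(Y_\xi)\ \cong\bigoplus_{\pi\in\Pi_{p,q}}\cQ(\pi)^{\oplus a_{\pi,k}},\qquad\text{with}\quad\sum_{\pi,k}a_{\pi,k}\le\dim\IH^*(\Omega).$$
In particular, each irreducible constituent of $\IH^*(Y_\xi)$ is the microlocal local system of exactly one member of $\Pi_{p,q}$, and its rank is the multiplicity of that member.
\end{theo}

The proof uses the vector bundle
$$\cE=\{(\omega,x)\in\Omega\times N:\ x(V')=0,\ x(V)\subset W'\},$$
whose fibre at $\omega$ is $\Hom(V/V',W')$. Its projection $\phi:\cE\to N$ is proper.

\begin{prop}\label{prop:schubert}
The complex $\phi_*\IC(\cE)$ is a direct sum of shifts of the sheaves $P_w$.
\end{prop}
\begin{proof}
We extend $\phi$ to a $B$-equivariant map over $\mathcal{U}$. Write $V_{\le i}=V_1\oplus\dots\oplus V_i$, and similarly for other inequalities and for $W$. The subspaces $V_{\le i}$ and $V\oplus W_{\le j}$ are $B$-stable. So $B$ acts on the subquotients
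$$V_i=V_{\le i}/V_{<i},\qquad W_j=(V\oplus W_{\le j})/(V\oplus W_{<j}),$$
and hence on $\Omega$. For a flag $F$, with $F_r$ its member of dimension $r$, define
\begin{align*}
A_i(F)&=\text{the image in }V_i\text{ of }\ V_{\le i}\cap F_{\dim V_{\ge i}},\\
D_j(F)&=\text{the image in }W_j\text{ of }\ (V\oplus W_{\le j})\cap F_{p+\dim W_{>j}} .
\end{align*}
Both constructions are $B$-equivariant. Therefore the set
$$\widetilde{\cE}=\{(\omega,F)\in\Omega\times\mathcal{U}:\ V_i'\subset A_i(F)\text{ and }D_j(F)\subset W'_j\text{ for all }i,j\}$$
is $B$-stable.

Let us compute these subspaces for $F=(1+x)F^0$. The space $F_{\dim V_{\ge i}}$ consists of the vectors $v+xv$ with $v\in V_{\ge i}$. Such a vector lies in $V_{\le i}$ if and only if $v\in V_i$ and $xv=0$. The space $F_{p+\dim W_{>j}}$ consists of the vectors $v+xv+u$ with $v\in V$ and $u\in W_{>j}$. For each $v$, exactly one choice of $u$ puts this vector in $V\oplus W_{\le j}$. Writing $\mathrm{pr}_j:W\to W_j$ for the projection, we conclude that
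$$A_i(F)=\ker(x|_{V_i}),\qquad D_j(F)=\mathrm{pr}_j(x(V)).$$
So the part of $\widetilde{\cE}$ lying over $N$ is exactly $\cE$.

It follows that the pull-back of $\widetilde{\cE}$ along the smooth surjection $B\times N\to\mathcal{U}$ is isomorphic to $B\times\cE$. Consequently $\widetilde{\cE}$ is closed in $\Omega\times\mathcal{U}$, and $\IC(\widetilde{\cE})$ restricts on $\cE$ to a shift of $\IC(\cE)$. By the decomposition theorem \cite{BBD}, the direct image of $\IC(\widetilde{\cE})$ on $\mathcal{U}$ is a sum of shifts of irreducible $B$-equivariant perverse sheaves. These are restrictions of the sheaves $\IC(\overline{S_w})$. Proper base change along $N\subset\mathcal{U}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
The stalk of $\phi_*\IC(\cE)$ at the origin is $\IH^*(\Omega)$, up to shift. Every $P_w$ has a non-zero stalk there. So the decomposition in Proposition \ref{prop:schubert} has at most $\dim\IH^*(\Omega)$ summands.

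A map $\xi$ annihilates $\Hom(V/V',W')$ if and only if $\xi(W')\subset V'$. Hence $Y_\xi$ is the fibre of $\phi^\perp$ over $\xi$. Over a dense open subset of $N^*$ the map $\phi^\perp$ is a stratified fibre bundle, and there the stalk of $\phi^\perp_*\IC(\cE^\perp)$ is $\IH^*(Y_\xi)$, up to shift. By (F3) and Proposition \ref{prop:schubert}, this complex is a sum of at most $\dim\IH^*(\Omega)$ shifts of sheaves $\mathcal{F}(P_w)$. Taking generic local systems gives the isomorphisms. The last assertion follows from Proposition \ref{prop:injective}.
\end{proof}

\section{Computing members of the micro-packet}
\label{sec:members}

In this section we specialize Theorem \ref{theo:main}, first to Schubert problems and then to a series of Calabi--Yau varieties. We finish by showing that large micro-packets are the rule.

\subsection{Schubert problems}

Let $\Omega_1,\dots,\Omega_b$ be Schubert varieties in $\Gr(k,m)$. The corresponding \emph{Schubert problem} is the family of intersections $g_1\Omega_1\cap\dots\cap g_b\Omega_b$, for generic $g_j\in\GL_m$. If the codimensions add up to $k(m-k)$, the intersection is a finite reduced set \cite{Kle}, whose cardinality is given by the Littlewood--Richardson rule. The monodromy group of this finite set is called the Galois group of the problem \cite{Vak}.

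\begin{theo}\label{theo:schubert}
Every irreducible constituent of the local system $\IH^*(g_1\Omega_1\cap\dots\cap g_b\Omega_b)$ is the microlocal local system of a unique member of $\Pi_{m,bm}$.
\end{theo}
\begin{proof}
Take $a=1$, let $V$ and all the $W_j$ have dimension $m$, and put $\Omega=\Gr(k,V)\times\prod_j\Omega_j$. A generic $\xi$ is a tuple of isomorphisms $g_j:W_j\to V$, and $Y_\xi\cong\bigcap_j g_j\Omega_j$. Apply Theorem \ref{theo:main}.
\end{proof}

The theorem can also be read as a statement about enumerative geometry.

\begin{cor}
The permutation representation of the Galois group of a Schubert problem on a Grassmannian is a sum of absolutely irreducible representations defined over $\Q$. If the number of solutions is prime, the Galois group is doubly transitive.
\end{cor}
\begin{proof}
The first assertion follows from Theorem \ref{theo:schubert} and Proposition \ref{prop:injective}. The Galois group is transitive because $\cE^\perp$ is irreducible. If its degree $r$ is prime, it contains an $r$-cycle, so the sum-zero subspace of $\Q^r$ is irreducible over $\Q$. That subspace is then absolutely irreducible, which is equivalent to double transitivity.
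\end{proof}

\begin{prop}\label{prop:integers}
For every $m\ge2$, some member of $\Pi_{2m,2m}$ has multiplicity $m-1$ and monodromy group $\mathfrak{S}_m$.
\end{prop}
\begin{proof}
Take $a=b=2$, let all four blocks have dimension $m$, and let $\Omega=(\mathbb{P}^{m-1})^4$ parameterize a line in each block. A generic $\xi$ consists of four isomorphisms $\xi_{ij}:W_j\to V_i$. A point of $Y_\xi$ is determined by $W_1'$, which can be any eigenline of $\xi_{11}^{-1}\xi_{12}\xi_{22}^{-1}\xi_{21}$. The monodromy of the eigenlines of a generic matrix is $\mathfrak{S}_m$. So $H^0(Y_\xi)$ contains the standard representation of $\mathfrak{S}_m$, of rank $m-1$, and Theorem \ref{theo:main} applies.
\end{proof}

\subsection{Calabi--Yau varieties}

Fix $d\ge0$ and put $b=d+2$. Take two blocks $V_1,V_2$ of dimension $b$, and $b$ blocks $W_j$ of dimension two. Then $p=q=2b$ and $n=4d+8$. Let the $V_i'$ be arbitrary hyperplanes and the $W'_j$ arbitrary lines, so that
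$$\Omega=(\mathbb{P}^{b-1})^2\times(\mathbb{P}^1)^b .$$
The image of $\phi$ is
$$Z=\{x\in N:\ \mathrm{rank}(x|_{V_i})\le1\text{ and }\mathrm{rank}(\mathrm{pr}_j\,x)\le1\text{ for all }i,j\}.$$

\begin{theo}\label{theo:CY}
We have $Z=Z_w$ for a permutation $w$ with $\dim S_w-\dim S=5d+8$. For generic $\xi$, the variety $Y_\xi$ is smooth of dimension $d$ with trivial canonical bundle, and
$$\cQ(\pi_w)_\xi\ \cong\ \mathrm{coker}\big(H^d(\Omega)\to H^d(Y_\xi)\big).$$
If $d\ge1$, then $Y_\xi$ is connected, $\pi_w\in\Pi_{2b,2b}$, and $\cQ(\pi_w)$ has infinite monodromy.
\end{theo}
\begin{proof}
Let $H_1,H_2,h_1,\dots,h_b$ be the hyperplane classes of the factors of $\Omega$. For generic $\xi$, the variety $Y_\xi$ is the intersection of general divisors in the $2b$ base-point free classes $H_i+h_j$. It is non-empty, because the product of these classes contains the non-zero term $H_1^{b-1}H_2^{b-1}h_1h_2$ and has no negative terms. By Bertini's theorem it is smooth of dimension $(3b-2)-2b=d$. The sum of the $2b$ classes is $bH_1+bH_2+2\sum h_j$, which is the anticanonical class of $\Omega$. So the canonical bundle of $Y_\xi$ is trivial.

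Next we show that $\phi$ is small away from the origin. The bundle $\cE$ has rank $2b$, so $\dim\cE=5b-2=5d+8$. Consider the elements $x\in Z$ which are non-zero on exactly $u$ of the blocks $V_i$ and have non-zero projection to exactly $v$ of the blocks $W_j$. If $x\neq0$ then $1\le u\le2$ and $1\le v\le b$. A subspace $V_i'$ or $W_j'$ is determined by $x$ when the corresponding part of $x$ is non-zero, and is arbitrary otherwise. So the fibre of $\phi$ over $x$ has dimension $(2-u)(b-1)+(b-v)$. The preimage of this set of elements has codimension $2b-uv$ in $\cE$. The codimension exceeds the fibre dimension by
$$1\ \text{ if }u=1,\qquad b-v\ \text{ if }u=2 .$$
This is positive except on the open set $(u,v)=(2,b)$, over which $\phi$ is bijective. Hence $\phi$ is birational onto $Z$ and small over $Z\setminus\{0\}$. By the decomposition theorem, $\phi_*\IC(\cE)$ is the sum of $\IC(Z)$ and of shifted skyscraper sheaves at the origin. Proposition \ref{prop:schubert} now shows that $Z=Z_w$ for some $w$.

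Apply the Fourier transform. The complex $\phi^\perp_*\IC(\cE^\perp)$ is the sum of $\mathcal{F}(P_w)$ and of shifted constant sheaves on $N^*$. As $\mathcal{F}(P_w)$ is perverse, it contributes only to the middle cohomology $H^d(Y_\xi)$. The classes in the constant summands extend to $\cE^\perp$, so they come from $H^*(\cE^\perp)=H^*(\Omega)$. Conversely, classes coming from $\Omega$ are monodromy invariant, and $\cQ(\pi_w)$ has no non-zero invariants by Proposition \ref{prop:injective}. This proves the formula for $\cQ(\pi_w)$.

Let $d\ge1$. Then $H^0(Y_\xi)$ comes from $\Omega$, so $Y_\xi$ is connected. The cohomology of $\Omega$ has only Hodge types $(r,r)$. The cokernel therefore has non-zero components of types $(d,0)$ and $(0,d)$, and $\pi_w\in\Pi_{2b,2b}$. If the monodromy were finite, the theorem of the fixed part \cite[Section 4.1]{Del}, applied on a finite cover, would show that the Hodge decomposition of the cokernel is flat. The component of type $(d,0)$ would be a proper non-zero local subsystem of $\cQ(\pi_w)\otimes\C$. This contradicts Proposition \ref{prop:injective}.
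\end{proof}

For $d=0$, the matrix $x$ has four blocks $x_{ji}$ of size two. Put
$$(A_0,A_1,A_2,A_3)=(\mathrm{adj}\,x_{11},\ x_{12},\ \mathrm{adj}\,x_{22},\ x_{21}),$$
where $\mathrm{adj}$ is the adjugate. Then $Z$ is given by $\det A_i=0$ and $A_iA_{i+1}=0$ for $i\in\mathbb{Z}/4$. This is the singularity of \cite{KS97}. The variety $Y_\xi$ consists of two points, and we recover the quadratic local system of \cite{CFK}.

For $d=1$, the variety $Y_\xi$ is a curve of genus one and $H^1(\Omega)=0$. We obtain a representation $\pi_w$ of $\GL_{12}(\C)$ with
\begin{equation}\label{eq:twelve}
\chi^{\mic}_S(\pi_w)=2,\qquad\dim S_w-\dim S=13 .
\end{equation}
Its coefficient in $\eta^{\mic}_S$ is $-2$. Thus even for a general linear group, $\eta^{\mic}_S$ need not be the character of a representation.

\subsection{Typical micro-packets}

Let $L\subset\GL_n$ be a standard Levi subgroup with Weyl group $W_L$, and let $u$ be of minimal length in $uW_L$. For $y,z\in W_L$ we have
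\begin{equation}\label{eq:levi}
\chi^{\mic}_{S_{uy}}(\pi_{uz})=\chi^{\mic}_{S^L_y}(\pi^L_z),
\end{equation}
where the right side is computed on the flag variety $\Fl_L$ of $L$. To see this, let $C_u$ be the cell of $u$ in the partial flag variety defined by $L$. Its preimage in $\Fl$ is a smooth locally closed subvariety $C_u\times\Fl_L$. The variety $\overline{S_{uz}}$ projects onto $\overline{C_u}$, so it meets this preimage in an open subset of itself, namely $C_u\times\overline{S^L_z}$. Closed embeddings and products with a smooth variety preserve microlocal multiplicities, and \eqref{eq:levi} follows.

\begin{cor}
There is an $\varepsilon>0$ with the following property. The proportion of $y\in\mathfrak{S}_n$ for which $\Pi^{\mic}_{S_y}$ has at least $2^{\varepsilon n}$ members, one of them of multiplicity at least $2^{\varepsilon n}$, tends to one as $n\to\infty$.
\end{cor}
\begin{proof}
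Let $r=\lfloor n/12\rfloor$ and $W_L=(\mathfrak{S}_{12})^r$, and write $y=u\cdot(y_1,\dots,y_r)$ with $u$ minimal. For uniformly random $y$, the $y_i$ are independent and uniform in $\mathfrak{S}_{12}$. Let $t$ be the number of $i$ with $y_i=w_{6,6}$, and put $\varepsilon=1/13!$. By the law of large numbers, $t\ge\varepsilon n$ with probability tending to one. At each of these $t$ indices we may keep $y_i$ or replace it by the permutation $w$ of \eqref{eq:twelve}. Microlocal multiplicities are multiplicative in products. So \eqref{eq:levi} gives $2^t$ members of $\Pi^{\mic}_{S_y}$, one of which has multiplicity $2^t$.
\end{proof}

\section{The growth of microlocal multiplicities}
\label{sec:growth}

We conclude by showing that the bound of Section \ref{sec:moment} has the correct order of magnitude. Let $\mathsf{m}(G)$ be the largest microlocal multiplicity in any micro-packet of $G$.

\begin{theo}\label{theo:growth}
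There are constants $C_2>C_1>1$ such that for all sufficiently large $n$,
$$C_1^{\,n^2}\ \le\ \mathsf{m}(G)\ \le\ C_2^{\,n^2}$$
whenever $G$ is $\GL_n(\C)$, $\GL_n(\R)$, $\mathrm{Sp}(2n,\R)$, $\mathrm{SO}(n,n+1)$ or $\mathrm{SO}(n,n)$.
\end{theo}

We need a Schubert problem with a bounded number of conditions and very many solutions. No attempt is made to optimize the constants.

\begin{lem}\label{lem:count}
Let $\sigma$ be the Schubert class on $\Gr(2k,18k)$ given by the $k\times k$ square. Then $\int\sigma^{32}\ge3^{k^2}$.
\end{lem}
\begin{proof}
Let $R$ be the irreducible representation of $\GL_{2k}$ with highest weight $(k,\dots,k,0,\dots,0)$, where $k$ occurs $k$ times. By the Littlewood--Richardson rule, $\int\sigma^{32}$ is the dimension of the space of $\mathrm{SL}_{2k}$-invariants in $R^{\otimes32}$. As $R$ is self-dual for $\mathrm{SL}_{2k}$, this is $\dim\mathrm{End}_{\mathrm{SL}_{2k}}(R^{\otimes16})$. It is therefore at least the number of irreducible summands of $R^{\otimes16}$.

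Weyl's dimension formula gives
$$\dim R=\prod_{1\le i\le k<j\le2k}\frac{k+j-i}{j-i}\ \ge\ (3/2)^{k^2}.$$
Each irreducible summand $R'$ of $R^{\otimes16}$ is a polynomial representation of degree $16k^2$. By the Cauchy identity,
$$(\dim R')^2\le\dim\mathrm{Sym}^{16k^2}(\C^{2k}\otimes\C^{2k})\le\binom{20k^2}{4k^2}\le(5e)^{4k^2}.$$
So there are at least $\big((3/2)^{16}/(5e)^2\big)^{k^2}$ summands. Since $(3/2)^{16}>656$ and $(5e)^2<185$, this exceeds $3^{k^2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:growth}]
The upper bound follows from Theorem \ref{theo:upper} and Lemma \ref{lem:length}(c).

For the lower bound, first take $G=\GL_n(\C)$ with $n=530k$. Let $V$ be a single block of dimension $18k$, and let $W$ consist of $32$ blocks of dimension $16k$. Put
$$\Omega=\Gr(2k,V)\times\prod_{j=1}^{32}\Gr(k,W_j).$$
Then $\dim\Omega=512k^2$, which is also the rank of the bundle $\Hom(W',V/V')$. The variety $Y_\xi$ is the zero locus of the section of this bundle defined by $\xi$, and these sections generate the bundle. So $Y_\xi$ is finite for generic $\xi$. It maps onto the set of $V'\in\Gr(2k,V)$ with
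$$\dim\big(V'\cap\xi(W_j)\big)\ge k\qquad(1\le j\le32).$$
Each of these conditions defines a general Schubert variety of class $\sigma$. By Kleiman's theorem and Lemma \ref{lem:count}, $\dim H^0(Y_\xi)\ge3^{k^2}$. On the other hand $\dim H^*(\Omega)$ is a product of binomial coefficients, and is at most $2^n$. Theorem \ref{theo:main} now gives a member of $\Pi_{18k,512k}$ of multiplicity at least
$$3^{k^2}/2^{530k}.$$
By \eqref{eq:levi} with $u=1$, the same multiplicity occurs for every $n\ge530k$. This proves the theorem for $\GL_n(\C)$.

For $\GL_{2m}(\R)$ with infinitesimal character $\rho$, one of the symmetric subgroups is $K=\GL(U^+)\times\GL(U^-)$, where $\C^{2m}=U^+\oplus U^-$ and $\dim U^\pm=m$. Consider the open set of flags whose $m$-th member is the graph of an isomorphism $U^+\to U^-$. The group $K$ is transitive on these graphs, with stabilizer $\GL_m$. The flags through a given graph form the product of two flag varieties of $\C^m$, on which $\GL_m$ acts diagonally. This is the geometry of $\GL_m(\C)$. So all its microlocal multiplicities and local systems occur for $\GL_{2m}(\R)$.

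Finally, let $G$ be any of the four split groups, and put $m=\lfloor n/2\rfloor$. Choose $\lambda$ with first $2m$ coordinates $2m+t,\dots,1+t$, where $t$ is generic. If $n$ is odd, let the last coordinate be generic as well. Then $H=\GL_{2m}\times\GL_1^{n-2m}$, and $\exp(2\pi i\lambda)$ is central in $H$. It has a square root in $H$ with centralizer $\GL_m\times\GL_m\times\GL_1^{n-2m}$. This gives the geometry of the previous paragraph, and the lower bound follows.
\end{proof}

The examples are not peculiar to archimedean fields. Consider the representations of the equioriented quiver of type $\mathrm{A}$ with dimension vector $(1,2,\dots,n,\dots,2,1)$. Those in which every map has maximal rank form an open set, and up to isomorphism they are pairs of complete flags in $\C^n$ \cite{KS97}. This representation space is a variety of L-parameters for the $p$-adic group $\GL_{n^2}$. Hence all the local systems of Theorem \ref{theo:main} also occur in micro-packets of $p$-adic general linear groups.

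\end{document}
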